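\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\zn}{zn}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Robust stimulated Raman passage of minimal area by shaped pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the ways in which the population transferred in a Raman system can depend on the overall field amplitude, for pulses of given total area $\A$ and of arbitrary shapes and chirps. This allows us to solve two problems of optimal robustness exactly. First, the minimal area of a complete transfer whose error is of fourth order in the amplitude deviation is $2.68\pi$, reached by explicit chirped pulses. Parallel adiabatic passage needs about $3\pi$ for an approximate transfer, and the optimal resonant pulses need $3.46\pi$. Second, the smallest error that one pair of pulses can guarantee at all amplitudes above the nominal one is obtained in closed form. It behaves as $8\A e^{-\A}$, while resonant pulses cannot do better than about $8e^{-\A/2}$.
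\end{abstract}

\maketitle

\section{Introduction}

Moving population between the two ground states of a $\Lambda$-system is a basic operation of coherent control. Stimulated Raman adiabatic passage (STIRAP) \cite{RMP} performs it with little sensitivity to the field amplitude, but needs a large pulse area, even with optimized envelopes \cite{Vasilev}. At the other extreme, the minimal area for a complete transfer is $\sqrt3\pi$ \cite{Boscain}, with no robustness.

Dridi {\it et al.} \cite{Dridi} narrowed this gap with chirped pulses that keep the three eigenvalues parallel. For a constant two-photon detuning, their simulations give a transfer of $0.995$ at the area $3.6\pi$, and an error below $10^{-4}$ from $5.5\pi$ on. A time-dependent two-photon detuning lowers these areas and makes the transfer efficient from about $3\pi$.

Exact robust transfers were later designed by inverse engineering \cite{LCG} and with composite pulses \cite{Genov,TV20,Shi}. The closest result to ours is that of Laforgue, Dridi and Gu\'erin \cite{LDG}. They minimized the area of resonant pulses under the condition that the error be of fourth order in a common deviation of the two amplitudes, and found $3.4603\pi$ numerically. The corresponding two-state problem is solved by elliptic functions \cite{TwoLevel}. To our knowledge, the optimum for a $\Lambda$-system with arbitrary chirps has remained unknown.

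We show here that the transfer probabilities attainable with a given area, as functions of the amplitude, form a convex set with a simple description. Optimal robustness then becomes a problem of Chebyshev type, for which global optimality can be proved.

Several of our tools are known. Synthesizing a pulse train by lowering the degree of a polynomial is the principle of the Shinnar--Le Roux algorithm \cite{SLR} and of quantum signal processing \cite{LYC}, where it gives optimal two-state trains of equal pulses. The multilevel version of Ref.~\cite{Laneve} uses arbitrary error-free unitaries, which are not available here. The approximation of entire functions by Levitan polynomials, and the extremal functions of Zolotarev and Akhiezer, are classical \cite{Akhiezer,Sodin}. What we add is the characterization for the $\Lambda$-system and the optima that follow from it.

Section II gives the characterization and the robust transfer of minimal area, which Sec.~III compares with resonant passage. Section IV treats robustness at all larger amplitudes, and Sec.~V gives short trains suited to pulse shapers. No simulation is used: the decimals we obtain are evaluations of closed formulas.

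\section{Optimal passage in $\Lambda$-systems}

\subsection{The system}

We take the model of Ref.~\cite{Dridi}, with both Rabi frequencies multiplied by an unknown factor $\lambda$ of nominal value 1:
\begin{equation}
{\sf H}=\frac12\begin{bmatrix}
0&\lambda\Omega_P&0\\
\lambda\Omega_P&2\Delta&\lambda\Omega_S\\
0&\lambda\Omega_S&2\delta
\end{bmatrix}.
\end{equation}
This is the error model of Refs.~\cite{LCG,LDG}. It applies, for instance, when both fields derive from one laser. In the interaction picture with respect to the detunings, the Hamiltonian is $\lambda X_{w(t)}/2$, with
\begin{align}
X_w&=\ket w\bra2+\ket2\bra w,\\
\ket w&=\Omega_Pe^{-i\int\Delta}\ket1+\Omega_Se^{-i\int(\Delta-\delta)}\ket3 .
\end{align}
We call {\it field} any integrable function $w(t)$ with values in the ground plane spanned by $\ket1$ and $\ket3$. This includes all chirps and phase jumps. A field is {\it resonant} if $w$ is real. Its total area is
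\begin{equation}
\A=\int\|w\|\,dt=\int\sqrt{\Omega_P^2+\Omega_S^2}\,dt .
\end{equation}
A reparametrization of time changes neither $\A$ nor the final state. For a duration $T$, the fluence $\int\|w\|^2dt$ is at least $\A^2/T$, with equality for constant $\|w\|$. Minimizing the area thus also minimizes the fluence.

Let $\psi(\lambda)$ be the final state reached from $\ket1$. We call $f(\lambda)=\langle3|\psi(\lambda)\rangle$ the {\it transfer amplitude} and $P(\lambda)=|f(\lambda)|^2$ the {\it profile}. Let $B_\tau$ be the set of entire functions of exponential type at most $\tau$ with modulus at most 1 on the real axis. Equivalently, they are the entire functions bounded by $e^{\tau|\im\lambda|}$ \cite{Boas}.

\medskip\noindent{\bf Result 1.} {\it (a) A function $f$ is the transfer amplitude of a field of area at most $\A$ if and only if $f\in B_{\A/2}$, $f$ is even, and $f(0)=0$.

(b) A function $P$ is the profile of such a field if and only if it extends to an even function of $B_{\A}$ that vanishes at $0$ and is nonnegative on both the real and the imaginary axes.}
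\medskip

We first show necessity. The Dyson series makes $\psi$ entire in $\lambda$. The inequality $\frac{d}{dt}\|\psi\|^2\le|\im\lambda|\,\|w\|\,\|\psi\|^2$ gives $f\in B_{\A/2}$, and clearly $f(0)=0$. With $\Pi={\rm diag}(1,-1,1)$ we have $\Pi X_w\Pi=-X_w$, so $\psi(-\lambda)=\Pi\psi(\lambda)$ and $f$ is even. The profile extends as $f(\lambda)\overline{f(\bar\lambda)}$. Since $f$ is even, this equals $|f|^2$ on the imaginary axis as well.

\subsection{Construction of a prescribed profile}
\label{construction}

We prove sufficiency in three steps.

{\it Trigonometric polynomials.} Let $\vartheta=\theta\lambda$, and let $f$ be an even trigonometric polynomial in $\vartheta$ of degree at most $N$, with $|f|\le1$ and $f(0)=0$. We realize it with $2N$ pulses of area $\theta$. In each pulse $w$ keeps a fixed unit direction $b$, so that the propagator is $e^{-i\vartheta X_b/2}$.

By the Fej\'er--Riesz theorem, $1-|f|^2=|F(e^{i\vartheta})|^2$ for a real polynomial $F$ of degree at most $2N$, and we can take $F(1)=1$. Write $e^{-iN\vartheta}F(e^{i\vartheta})=p+iq$, with $p$ real and even and $q$ real and odd. Then
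\begin{equation}
\psi=p\ket1+iq\ket2+f\ket3=\sum_{|k|\le N}\psi_ke^{ik\vartheta}
\end{equation}
is a unit vector, it equals $\ket1$ at $\vartheta=0$, and $\psi_{-k}=\Pi\psi_k$. We claim that two inverse pulses lower the degree $n\ge1$ of any vector with these three properties.

Choose an orthonormal basis $b_0,d$ of the ground plane with $\langle d|\psi_n\rangle=0$. Then $\langle d|\psi\rangle$ has degree at most $n-1$. The part $\chi$ of $\psi$ in the plane of $b_0$ and $\ket2$ satisfies $\|\chi\|^2=1-|\langle d|\psi\rangle|^2$. Hence $\|\chi\|^2$ has no harmonic of order $2n$ or $2n-1$.

Let $\chi_l=\alpha b_0+\beta\ket2$ be the top coefficient of $\chi$, with $l=n$. The harmonic $2l$ of $\|\chi\|^2$ has the coefficient $\langle\chi_{-l}|\chi_l\rangle=|\alpha|^2-|\beta|^2$, which must vanish. Take $b=-(\alpha/\beta)b_0$, or $b=b_0$ if $\chi_l=0$. Then $X_b\chi_{\pm l}=\mp\chi_{\pm l}$, so $e^{i\vartheta X_b/2}\chi$ contains only the harmonics $-l+\frac12,-l+\frac32,\dots,l-\frac12$.

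This operation preserves $\|\chi\|$, $\langle d|\psi\rangle$ and the symmetry under $\Pi$. Since the harmonic $2n-1$ of $\|\chi\|^2$ is also absent, we can repeat it with $l=n-\frac12$, which proves the claim. After $2N$ inverse pulses the vector is constant, hence equal to $\ket1$. The pulses applied in the reverse order produce $\psi$.

{\it General amplitudes.} Let $f$ be as in (a), let $\theta=\A/2N$, and let $\sinc v=(\sin v)/v$. The Levitan polynomial of $f$ is
\begin{equation}
\label{Levitan}
f_N(\lambda)=\sum_{k\in\mathbb Z}f\Bigl(\lambda+\frac{2\pi k}\theta\Bigr)\sinc^2\Bigl(\frac{\theta\lambda}2+\pi k\Bigr).
\end{equation}
It is even and vanishes at 0. The weights sum to 1, so on the real axis $|f_N|\le1$ and
\begin{equation}
\label{rate}
|f_N-f|\le2[1-\sinc^2(\theta\lambda/2)]\le\frac{\A^2\lambda^2}{24N^2}.
\end{equation}
The function $f(\lambda)\sinc^2(\theta\lambda/2)$ is integrable and of type at most $(N+1)\theta$. By the Paley--Wiener theorem, its continuous Fourier transform vanishes outside the open interval of half-width $(N+1)\theta$. Its periodization $f_N$ therefore has degree at most $N$ in $\theta\lambda$.

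By the first step, $f_N$ is produced by a field $w_N$ of unit norm on $[0,\A]$. A subsequence of the $w_N$ converges weakly-$*$ in $L^\infty$ to a field $w$ with $\|w\|\le1$, whose area is at most $\A$. At fixed $\lambda$, the solutions of
\begin{equation}
\psi^{(N)}(t)=\ket1-\frac{i\lambda}2\int_0^tX_{w_N}\psi^{(N)}dt'
\end{equation}
are uniformly Lipschitz. Along this subsequence, each of their uniform limit points solves the same equation with $w$, whose solution is unique. Thus $w$ has the transfer amplitude $\lim f_N=f$.

{\it Profiles.} Let $P\not\equiv0$ be as in (b). As a function of $x=\lambda^2$ it is entire, of order at most $1/2$, and nonnegative on the whole real line. By Hadamard's theorem it equals $Cx^{2l}\prod_j(1-x/\xi_j)$ with $C>0$ and $l\ge1$, where the zeros form conjugate pairs or equal real pairs.

Define $f=\sqrt C\,x^l\prod'_j(1-x/\xi_j)$ by keeping one zero from each pair. As a function of $\lambda$, $f$ is even and of order at most 1, and $|f|^2=P$ on both axes. Hence $|f(\lambda)e^{i\A\lambda/2}|\le1$ on the real axis and on the positive imaginary axis. The Phragm\'en--Lindel\"of principle \cite{Boas}, which holds in a quadrant for order less than 2, extends this bound to the upper half-plane. By evenness $f\in B_{\A/2}$, and (a) applies. This proves Result 1.

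From now on we regard even functions of $\lambda$ as functions of $x$. Every profile has at least a double zero at $x=0$, since it is nonnegative on both sides.

\subsection{Exact robust passage}
\label{exact}

We now impose the robustness condition of Ref.~\cite{LDG},
\begin{equation}
\label{flat}
1-P=O[(\lambda-1)^4].
\end{equation}
Let $K,E$ be the complete elliptic integrals of parameter $m\in(0,1)$, and $K',E'$ those of parameter $1-m$. For $2E>K$, define
\begin{gather}
Q(g)=(1-g^2)^2+4mg^2,\qquad g_1=\sqrt{2E/K-1},\nonumber\\
J(g)=2K\int_0^g\frac{g_1^2-v^2}{\sqrt{Q(v)}}\,dv .
\end{gather}
The value $J(g_1)$ is continuous in $m$. It tends to $\pi$ as $m\to0$ and to 0 as $2E-K\to0$. We can therefore choose $m$, and then $g_0\in(0,g_1)$, such that
\begin{equation}
\label{cond}
J(g_1)=2\pi/3,\qquad J(g_0)=\pi/3 .
\end{equation}
This gives $m\approx0.1081$, $K\approx1.6160$, $g_1^2\approx0.8904$ and $g_0^2\approx0.1372$.

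\medskip\noindent{\bf Result 2.} {\it The minimal area among all fields that satisfy \eqref{flat} is}
\begin{equation}
\label{A4}
\A_4=6K\sqrt{g_1^2-g_0^2}\approx2.68\pi .
\end{equation}

We first construct the field. Consider the two-state Hamiltonian $h=(g\sigma_x+D\sigma_z)/2$, of propagator $U(t)$, with
\begin{equation}
D(t)=2\sqrt m\,\cn(t-K|m).
\end{equation}
One period of a detuning of this form gives the optimal two-state inversion \cite{TwoLevel}. We use one and a half periods, with a different $m$.

Since $\ddot D=(2m-1)D-D^3/2$, the operator
\begin{equation}
I=\bigl(g^2+2m-1-\tfrac12D^2\bigr)\sigma_x+\dot D\sigma_y+gD\sigma_z
\end{equation}
is an invariant: $\dot I=-i[h,I]$. From $D(0)=0$ and $\dot D(0)^2=4m(1-m)$ we get $I^2=Q(g)$. The relation $D(t+2K)=-D(t)$ shows that a time shift by $2K$ conjugates $h$ and $I$ by $\sigma_x$. Consequently the SU(2) matrix $M=i\sigma_xU(2K)$ commutes with $I(0)$, so that
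\begin{equation}
\label{M}
M=\cos\gamma+i\sin\gamma\;I(0)/\sqrt Q,
\end{equation}
and $U(6K)=\sigma_xM^3$ up to a phase. As $I(0)$ is off-diagonal, the probability of remaining in the initial basis state at $t=6K$ is $\sin^23\gamma$.

At $g=0$, $M$ is traceless, so $\gamma=\pi/2$ modulo $\pi$. First-order perturbation theory in $g$, along the eigenvector of $I$ of eigenvalue $\sqrt Q$, gives
\begin{equation}
\frac{d\gamma}{dg}=-\frac12\int_0^{2K}\langle\sigma_x\rangle\,dt=K\,\frac{g_1^2-g^2}{\sqrt Q},
\end{equation}
where we used $\int_0^{2K}D^2dt=8[E-(1-m)K]$. Hence $\gamma=(\pi+J)/2$ modulo $\pi$, and the probability of remaining is $\cos^2(3J/2)$.

We now embed this dynamics in the $\Lambda$-system. Let $G(t)$ be the propagator of
\begin{equation}
H_0=D(t)\ket1\bra1+\tfrac12g_0\bigl(\ket1\bra3+\ket3\bra1\bigr).
\end{equation}
This operator only serves to define the field, and no $1$--$3$ coupling is applied. With $\Omega=(g_1^2-g_0^2)^{1/2}$, the field is
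\begin{equation}
\label{field}
\ket{w(t)}=\Omega\,G^\dagger(t)\ket1,\qquad0\le t\le6K .
\end{equation}
It is analytic on this interval, and its area is $\A_4$.

The vector $G\psi$ evolves under $H_0+\frac12\lambda\Omega(\ket1\bra2+\ket2\bra1)$. This couples $\ket1$ only to $g_0\ket3+\lambda\Omega\ket2$, and reduces to $h+D/2$ with $g^2=g_0^2+\Omega^2\lambda^2$. At $\lambda=0$, Eq.~\eqref{cond} gives $\bra1G(6K)\ket1=0$. Hence $\bra1G(6K)$ equals $\bra3$ up to a phase, and
\begin{equation}
\label{P4}
P(\lambda)=\cos^2\Bigl[\tfrac32J\Bigl(\sqrt{g_0^2+\Omega^2\lambda^2}\Bigr)\Bigr].
\end{equation}
At $\lambda=1$ the argument of the cosine equals $\pi$ and is stationary, so \eqref{flat} holds. The construction is a chirped extension of the geodesic of Ref.~\cite{Boscain}: for $D=0$ and a duration $T$, the conditions $g_0T=\pi$ and $g_1T=2\pi$ give the area $\sqrt3\pi$.

\subsection{Proof of minimality}
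\label{minimal}

The following observation will be used several times. Let $Z(x)=\cos\varphi$ be entire, with
\begin{equation}
\label{asym}
\pm\varphi=\tau\sqrt x-\nu\pi+O(|x|^{-1/2}),\qquad\nu\in\mathbb Z,
\end{equation}
for large complex $x$. On the circles $C_n$ defined by $\tau|x|^{1/2}=(n+\frac12)\pi$, one has $|\sin\tau\sqrt x|\ge c\,e^{\tau|\im\sqrt x|}$ with $c>0$, and $(1-Z^2)/\sin^2\tau\sqrt x\to1$ uniformly. By Rouch\'e's theorem, {\it $1-Z^2$ has exactly $2n+1$ zeros inside $C_n$} for large $n$. If moreover $1-Z^2=RS^2$ with $R$ a cubic polynomial, then
\begin{equation}
\label{Sbound}
|S|\ge c'|x|^{-3/2}e^{\tau|\im\sqrt x|}\quad\text{on }C_n .
\end{equation}

Take $Z=2P-1=\cos3J$, with $P$ given by \eqref{P4}. The substitution $v=\tan(\chi/2)$ gives $\int_0^\infty Q^{-1/2}dv=K'$ and $\int_0^\infty(1-v^2Q^{-1/2})dv=2E'-K'$. With Legendre's relation $EK'+E'K-KK'=\pi/2$, we find
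\begin{equation}
J=2\pi-2Kg+O(1/g).
\end{equation}
This is a convergent expansion at infinity, so it holds for complex $g$. Thus $\varphi=3J$ satisfies \eqref{asym} with $\tau=\A_4$ and $\nu=6$.

The function $1-Z^2=\sin^26\gamma$ vanishes at the three roots of $R=g^2Q$, which is a cubic in $x$. Indeed $J(0)=0$, and Eq.~\eqref{M} shows that $\cos\gamma$ and $\sin\gamma/\sqrt Q$ are entire in $g$. It also has a double zero at $x=0$, a fourfold zero at $x=1$, and double zeros at the points $1<x_1<x_2<\cdots$ where $3J=(2-j)\pi$.

Inside $C_n$ these zeros number $3+2+4+2(n-4)=2n+1$, so there are no others. Hence $1-Z^2=RS^2$, where $S$ is a real entire function whose zeros are $0$ and the $x_j$ (simple) and $1$ (double). Note that $Z(x_j)=(-1)^j$.

Let $\tilde P$ be the profile of any field of area at most $\A_4$ that satisfies \eqref{flat}, and put $Y=2\tilde P-1-Z$. Then $Y$ vanishes at least twice at $x=0$ and four times at $x=1$. By Result 1 and \eqref{Sbound}, the function $Y/[x(x-1)^2S]$ is $O(|x|^{-3/2})$ on $C_n$. Its only possible poles are the $x_j$, so the residue theorem gives
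\begin{equation}
\label{sum}
\sum_{j\ge1}\frac{Y(x_j)}{x_j(x_j-1)^2S'(x_j)}=0 .
\end{equation}
The signs of $S'(x_j)$ alternate, and $(-1)^jY(x_j)\le0$ because $0\le\tilde P\le1$. No two terms have opposite signs, so all of them vanish.

Each $x_j$ is then an extremum of both $\tilde P$ and $Z$, hence at least a double zero of $Y$. It follows that $Y/S^2$ is entire. On $C_n$ it is $O(|x|^3e^{-\tau|\im\sqrt x|})$. It is therefore a polynomial that tends to zero along the negative points of the $C_n$, and so $Y=0$. The profile $\tilde P$ is thus \eqref{P4}, whose type is exactly $\A_4$. By Result 1 its area cannot be smaller than $\A_4$. This proves Result 2.

\section{Comparison with resonant passage}

For a resonant field, $f$ is real. Condition \eqref{flat} then reads $f=1-O[(x-1)^4]$, up to a sign, and the preceding argument applies to $f$ itself. Choose now $m$ and $g_0$ such that
\begin{equation}
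J(g_1)=\pi/2,\qquad J(g_0)=\pi/4,
\end{equation}
and take $Z=-\cos2J$, for which $\tau=4K\Omega$ and $\nu=4$. The zeros of $1-Z^2$ are the roots of $R$, a fourfold zero at $x=1$, and double zeros $x_j>1$ where $2J=(1-j)\pi$. They number $3+4+2(n-3)=2n+1$ inside $C_n$.

Suppose that $\A/2\le\tau$, and put $Y=f-Z$. Here $Y(0)=0$ and $S(0)\ne0$, so Eq.~\eqref{sum} holds again and gives $f=Z$ as before. Every resonant field that satisfies \eqref{flat} therefore has
\begin{equation}
\A\ge8K\sqrt{g_1^2-g_0^2}\approx3.460\pi,
\end{equation}
with $m\approx0.2349$, $K\approx1.6777$, $g_1^2\approx0.7573$ and $g_0^2\approx0.1012$.

This bound agrees with the value $3.4603\pi$ obtained in Ref.~\cite{LDG} by integrating the Euler--Lagrange equations, which is an independent check of the method. The field \eqref{field} meets the same robustness condition with 23\% less area and, at equal duration, 40\% less fluence. Its area is also below the $3\pi$ of parallel adiabatic passage, and its transfer is complete.

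\section{Robustness at all larger amplitudes}

Adiabatic passage is valued for a stronger property than \eqref{flat}: the transfer stays good once the amplitude exceeds a threshold. For a field of area $\A$ at the threshold $\lambda=1$, we measure this property by
\begin{equation}
\epsilon=\sup_{\lambda\ge1}\,[1-P(\lambda)].
\end{equation}
Let $\zn v=\int_0^v\dn^2v'\,dv'-Ev/K$ be the Jacobi zeta function.

\medskip\noindent{\bf Result 3.} {\it For $\A>0$, let $m$ be the unique solution of $\A=2\sqrt{K(K-E)}$. The minimum of $\epsilon$ over all fields of area at most $\A$ is attained, and equals}
\begin{equation}
\label{eps}
\epsilon_*(\A)=\sech^2L,\qquad L=K\max_{0\le v\le K}\zn v .
\end{equation}

The parameter $m$ exists and is unique because $K(K-E)$ increases from 0 to $\infty$. Put $x_a=-E/(K-E)$ and $x_b=1-m(1-x_a)$. Since $E>(1-m)K$, we have $x_a<x_b<0$. In the upper half-plane, define
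\begin{gather}
R(x)=(x-1)(x-x_b)(x-x_a),\nonumber\\
\varphi(x)=\frac\A2\int_1^x\frac{\xi\,d\xi}{\sqrt{R(\xi)}},\qquad Z=\cos\varphi,
\end{gather}
with $\sqrt R>0$ for $x>1$. We follow $\varphi$ along the real axis, using $\A\sqrt{1-x_a}=2K$.

For $x\ge1$, $\varphi$ increases from 0 to $\infty$. On $[x_b,1]$, the substitution $x=(1-x_a)(\dn^2v-E/K)$ gives $\varphi=2iK\zn v$. Thus $\varphi(x_b)=0$, and on this interval $Z\ge1$, with its maximum $\cosh2L$ at $x=0$. On $[x_a,x_b]$, $\varphi$ is real, and the substitution $\xi=x_a+(x_b-x_a)\sin^2\chi$ gives
\begin{equation}
\varphi(x_a)=2(KK'-EK'-E'K)=-\pi .
\end{equation}
For $x<x_a$, $\varphi+\pi$ is imaginary, so $Z<-1$.

The function $Z$ is thus real on the real axis, and it is entire by reflection. It satisfies \eqref{asym} with $\tau=\A$ and $\nu=1$. Moreover $Z\le Z(0)$ for all real $x$, and $Z\ge-1$ for $x\ge0$. By Result 1(b),
\begin{equation}
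\label{Pstar}
P_*(x)=\frac{Z(0)-Z(x)}{Z(0)+1}
\end{equation}
is the profile of a field of area at most $\A$. Its error is $\epsilon=2/[1+Z(0)]=\sech^2L$.

We turn to the lower bound. Define $x_j\ge1$ by $\varphi(x_j)=j\pi$, $j\ge0$. The roots of $R$ and the double zeros $x_1,\dots,x_{n-1}$ account for all $2n+1$ zeros of $1-Z^2$ inside $C_n$. Hence $1-Z^2=RS^2$, and the zeros of $\Sigma=(x-1)S$ are exactly the $x_j$, all simple.

Let $W(x)$ be entire and $O(e^{\A|\im\sqrt x|})$, with $W'(0)=0$. By \eqref{Sbound}, $W/(x^2\Sigma)$ is $O(|x|^{-3/2})$ on $C_n$, and the residue theorem gives
\begin{equation}
\frac{\Sigma'(0)}{\Sigma(0)^2}\,W(0)=\sum_{j\ge0}\frac{W(x_j)}{x_j^2\,\Sigma'(x_j)} .
\end{equation}
For $W=Z$, all the terms are nonzero and have the same sign, since $Z(x_j)=(-1)^j$ and $\Sigma'(x_j)$ alternates. Therefore $|W(0)|\le Z(0)$ whenever $|W(x_j)|\le1$ for all $j$.

Any profile has $\epsilon>0$, because it is analytic and vanishes at 0. The function $W=2(1-P)/\epsilon-1$ satisfies all the above conditions, with $W'(0)=0$ coming from the double zero of $P$. We conclude that $2/\epsilon-1\le\cosh2L$, which proves Result 3.

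Equation \eqref{eps} has an accurate elementary form. On $[0,K]$ one has $\dn v\ge\sech v$, so $\int_0^v\dn^2v'\,dv'-\tanh v$ lies between 0 and $E-\tanh K$. Maximizing $K\tanh v-Ev$ then yields
\begin{equation}
\label{bounds}
0\le2L-\A+E\arsinh(\A/E)\le2K(E-\tanh K).
\end{equation}
For large $\A$ we have $2K=\A+O(1)$ and $E-1=O(\A e^{-\A})$. Hence $2L=\A-\arsinh\A+O(\A^2e^{-\A})$, and
\begin{equation}
\epsilon_*(\A)\sim8\A\,e^{-\A}.
\end{equation}

Resonant fields cannot reach this exponent. If $\epsilon<1$, their real amplitude $f$ has a constant sign for $x\ge1$, say positive. With $\eta=1-\sqrt{1-\epsilon}$, the function $W=2(1-f)/\eta-1$ has type at most $\tau=\A/2$, and $|W|\le1$ for $x\ge1$. We repeat the residue argument with $Z=\cos(\tau\sqrt{x-1})$, $\Sigma=\sqrt{x-1}\sin(\tau\sqrt{x-1})$ and the integrand $W/(x\Sigma)$. It gives the classical Chebyshev-type bound $W(0)\le\cosh\tau$, that is,
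\begin{equation}
\label{res}
\epsilon\ge1-\tanh^4(\A/4)\sim8e^{-\A/2}.
\end{equation}
This applies to resonant STIRAP with any envelopes, including those of Ref.~\cite{Vasilev}. At high accuracy, shaping the phases thus divides the threshold area by at least two, asymptotically, and the minimal fluence by at least four. Table~\ref{tab} gives some values.

\begin{table}[h]
\caption{Threshold area for an error at most $\epsilon$ at all larger amplitudes, from Eqs.~\eqref{eps}, \eqref{bounds} and \eqref{res}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\epsilon$&$10^{-2}$&$10^{-3}$&$10^{-4}$&$10^{-6}$\\ \hline
Optimum, all fields&$2.82\pi$&$3.64\pi$&$4.43\pi$&$5.99\pi$\\
Lower bound, resonant&$4.25\pi$&$5.72\pi$&$7.19\pi$&$10.12\pi$
\end{tabular}
\end{ruledtabular}
\end{table}

The value $4.43\pi$ may be set against the $5.5\pi$ of Ref.~\cite{Dridi}, with one difference. In the area scans of that work the detunings grow with the amplitude, whereas here the chirps stay fixed, as they do under an intensity fluctuation. With fixed chirps, no field improves on \eqref{eps}.

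\section{Implementation by pulse shaping techniques}

The field \eqref{field} can be given any smooth total envelope by reparametrizing time. For the profile \eqref{Pstar} we have no closed form of the field. The trains of Sec.~\ref{construction} approach this profile on any bounded range of $\lambda$, at the rate \eqref{rate}. In each subpulse of these trains the pump and the Stokes fields share one arbitrary envelope, and only their weights and constant phases have to be set.

Short trains already give much of the gain. Let $z=\cos(\pi\lambda/2)$, $s=\sin(\pi\lambda/2)$, $\phi=\arccos\frac13$ and $b_0=(\sqrt3\ket1+\ket3)/2$. Consider five subpulses with the following areas and directions, in time order:
\begin{equation}
\label{five}
\begin{array}{c|ccccc}
\text{area}&\pi/2&\pi&\pi/2&\pi/2&\pi/2\\ \hline
b&b_0&e^{i\phi}b_0&b_0&\ket3&e^{i\phi}\ket3
\end{array}
\end{equation}
After the first three, the state is
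\begin{equation}
z^2\ket1-\frac{is}{\sqrt3}(2z-i\sqrt2)\ket2-\frac{s^2}{\sqrt3}\ket3 .
\end{equation}
The last two leave the first component unchanged and turn the second into $-isz^2(2-i\sqrt2)/\sqrt3$. Hence
\begin{equation}
1-P=3z^4-2z^6 .
\end{equation}
This train satisfies \eqref{flat} with the area $3\pi$, below the resonant optimum.

For a window $|\lambda-1|\le\rho<1$, let $z_0=\sin(\pi\rho/2)$ and let $T_n$ be the Chebyshev polynomial of degree $n\ge1$. We set
\begin{gather}
\label{family}
1-P=[1+\kappa(1-z^2)]\,\frac{T_n^2(z/z_0)}{T_n^2(1/z_0)},\\
\kappa=\frac{T_n'(1/z_0)}{z_0T_n(1/z_0)},\qquad
\epsilon_n=\frac{1+\kappa}{T_n^2(1/z_0)},\nonumber
\end{gather}
and assume that $\epsilon_n\le1$. The right side of \eqref{family} is nonnegative for $|z|\le1$. It is at most $\epsilon_n$ for $|z|\le z_0$, which covers the window.

For $z^2>z_0^2$, the right side is log-concave in $z^2$ wherever it is positive, being a product of real linear factors in $z^2$. The choice of $\kappa$ makes it stationary at $z^2=1$, where it equals 1. Thus $P\ge0$ for all real $z$, and $P=|r(z)|^2$ for a polynomial $r$ of degree $n+1$ with $r(1)=0$. The first step of Sec.~\ref{construction}, with $\theta=\pi/2$, realizes this profile exactly with the total area $(n+1)\pi$.

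The error is then below $10^{-4}$ over $\pm6.8\%$ at the area $3\pi$, over $\pm17\%$ at $4\pi$, and over $\pm27\%$ at $5\pi$. The pulses of Ref.~\cite{LCG}, which in addition keep the upper-state population low, reach $\pm22.4\%$ at $12.2\pi$. In the limit $\rho\to0$, Eq.~\eqref{family} becomes $(n+1)z^{2n}-nz^{2n+2}$. An error of order $2n$ thus costs $(n+1)\pi$, against $2n\pi$ when a train of $n$ $\pi$ pulses \cite{LYC,TV11} drives each transition in turn.

Imperfections of the shaper can be bounded directly. By Duhamel's formula, an additional Hermitian term $V(t)$ in the Hamiltonian changes $\sqrt{1-P}$ by at most $\int\|V\|\,dt$.

\section{Conclusion and discussions}

We have characterized the transfer profiles of a $\Lambda$-system at fixed total area and derived two global optima: the area $2.68\pi$ for a complete transfer with a fourth-order error, and the error \eqref{eps} over all amplitudes above a threshold. Resonant fields reach neither the first optimum nor the exponent of the second. Since the set of profiles is convex, minimizing any averaged or worst-case amplitude error is a convex problem.

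These optima concern an error common to the two amplitudes, in the lossless three-state model. The upper state is transiently populated, so the pulses must be short compared with its lifetime, as in parallel adiabatic passage. We do not claim that our fields compensate detuning errors or an imbalance between the pump and the Stokes fields. The lower bounds remain valid when such requirements are added, and the extra area they demand is an open question.

\begin{thebibliography}{99}
\bibitem{RMP} N. V. Vitanov, A. A. Rangelov, B. W. Shore, and K. Bergmann, Rev. Mod. Phys. {\bf 89}, 015006 (2017).
\bibitem{Vasilev} G. S. Vasilev, A. Kuhn, and N. V. Vitanov, Phys. Rev. A {\bf 80}, 013417 (2009).
\bibitem{Boscain} U. Boscain, G. Charlot, J.-P. Gauthier, S. Gu\'erin, and H. R. Jauslin, J. Math. Phys. {\bf 43}, 2107 (2002).
\bibitem{Dridi} G. Dridi, S. Gu\'erin, V. Hakobyan, H. R. Jauslin, and H. Eleuch, Phys. Rev. A {\bf 80}, 043408 (2009); arXiv:0908.0377.
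\bibitem{LCG} X. Laforgue, X. Chen, and S. Gu\'erin, Phys. Rev. A {\bf 100}, 023415 (2019); arXiv:1909.11710.
\bibitem{Genov} G. T. Genov, B. T. Torosov, and N. V. Vitanov, Phys. Rev. A {\bf 84}, 063413 (2011).
\bibitem{TV20} B. T. Torosov and N. V. Vitanov, Phys. Rev. Research {\bf 2}, 043194 (2020).
\bibitem{Shi} Z.-C. Shi {\it et al.}, arXiv:2202.07889.
\bibitem{LDG} X. Laforgue, G. Dridi, and S. Gu\'erin, Phys. Rev. A {\bf 105}, 032807 (2022); arXiv:2209.07631.
\bibitem{TwoLevel} L. Van Damme, Q. Ansel, S. J. Glaser, and D. Sugny, Phys. Rev. A {\bf 95}, 063403 (2017); G. Dridi, K. Liu, and S. Gu\'erin, Phys. Rev. Lett. {\bf 125}, 250403 (2020); X. Laforgue, G. Dridi, and S. Gu\'erin, Phys. Rev. A {\bf 106}, 052608 (2022); O. Fresse-Colson, S. Gu\'erin, X. Chen, and D. Sugny, arXiv:2503.11830.
\bibitem{SLR} J. Pauly, P. Le Roux, D. Nishimura, and A. Macovski, IEEE Trans. Med. Imaging {\bf 10}, 53 (1991).
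\bibitem{LYC} G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X {\bf 6}, 041067 (2016).
\bibitem{Laneve} L. Laneve, arXiv:2311.03949.
\bibitem{Akhiezer} N. I. Akhiezer, {\it Theory of Approximation} (Ungar, New York, 1956).
\bibitem{Sodin} M. L. Sodin and P. M. Yuditskii, St. Petersburg Math. J. {\bf 4}, 201 (1993).
\bibitem{Boas} R. P. Boas, {\it Entire Functions} (Academic Press, New York, 1954).
\bibitem{TV11} B. T. Torosov and N. V. Vitanov, Phys. Rev. A {\bf 83}, 053420 (2011).
\end{thebibliography}

\end{document}
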